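\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

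\title[Nontrivial expanders in arbitrary dimension]
{Nontrivial Expanding K\"ahler--Ricci Solitons on Stein Domains
of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganguly conjectured that a relatively compact domain, with a
neighborhood of its closure immersed in Euclidean space, carries a
complete nontrivial expanding K\"ahler--Ricci soliton with complete
soliton field exactly when it is Stein and the identity component of
its automorphism group is noncompact. He proved this in dimension two.
We prove it in every dimension for all domains with $C^2$ boundary,
all semialgebraic domains, all analytic polyhedra and all weakly
linearly convex domains. On these domains, when they are Stein, every
complete real holomorphic field with noncompact flow closure is the
field of such a soliton, for every expansion constant. The boundary
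hypothesis is needed only near one plurisubharmonic peak point, and
analytic discs in the boundary are allowed. With no boundary
hypothesis, we show that a field carries a nontrivial expander if and
only if it has a nonzero homogeneous positive closed $(1,1)$-current.
The conjecture for arbitrary boundaries in dimension at least three
remains open.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Among the solutions of the K\"ahler--Ricci flow
\begin{equation}\label{eq:KRF}
\frac{\partial\omega(t)}{\partial t}=-\Ric_{\omega(t)},
\end{equation}
the solitons are those whose geometry changes only in scale. The
expanding ones are generated by solutions of
\begin{equation}\label{eq:soliton}
\Ric_\omega+K\omega=\Lie_Y\omega,\qquad K>0,
\end{equation}
with $\omega$ K\"ahler and $Y$ real holomorphic. In this paper an
\emph{expander} is a solution of \eqref{eq:soliton} in which both
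$\omega$ and $Y$ are complete. We call $Y$ its field and $K$ its
expansion constant, and we call it \emph{nontrivial} if
$\Lie_Y\omega\not\equiv0$.

Every bounded pseudoconvex domain in $\C^n$ has a trivial expander,
namely the complete K\"ahler--Einstein metric of Cheng--Yau and
Mok--Yau \cite{CY,MY}. Ganguly \cite{G1,G2} studied nontrivial
expanders on domains that satisfy the following hypothesis.
\begin{enumerate}[label=\textup{(H)}]
\item $\Omega\Subset Z$ is a domain in a complex manifold of dimension
$n\ge2$, and there is a holomorphic immersion
$F=(f_1,\ldots,f_N)$ of a neighborhood of $\overline\Omega$ into
$\C^N$.
\end{enumerate}
He showed that a nontrivial expander forces $\Omega$ to be Stein and
$\Aut_0(\Omega)$ to be noncompact, and he proposed the converse.

\begin{conjecture}[{\cite[Conjecture~1.1]{G2}}]\label{conj}
A domain $\Omega$ satisfying \textup{(H)} carries a nontrivial
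expander if and only if it is Stein and $\Aut_0(\Omega)$ is
noncompact.
\end{conjecture}

The main result of \cite{G2} is the case $n=2$. Its proof
complexifies the flow and uses the fact that the orbit space is a
Riemann surface, in the line of Miebach--Oeljeklaus \cite{MO}. For
$n\ge3$, Ganguly reduces the conjecture to the groups
$\Aut_0(\Omega)\simeq\R^p\times C$ with $C$ compact and
$1\le p\le n-2$ \cite[Corollary~1.3]{G2}. He also proves it when the
whole boundary is free of analytic discs, when $\Omega$ has a
Kobayashi visibility property, and when $\Omega$ is convex or
homogeneous \cite[Theorems~1.6 and~1.9]{G2}, and he gives several
criteria in terms of the flow and its orbit accumulation points. To
our knowledge there are no other results on the conjecture. In
particular, it was open for bounded domains in $\C^3$ with
$C^\infty$ boundary.

Our first theorem settles the conjecture, in its stronger form with
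prescribed field, for the standard classes of domains in every
dimension. Nothing is assumed about the structure of
$\Aut_0(\Omega)$.

\begin{theorem}\label{thm:main}
Let $\Omega$ satisfy \textup{(H)} and one of the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The boundary $\partial_Z\Omega$ is of class $C^2$. More
generally, it is $C^2$ and strongly pseudoconvex near one of its
points, and arbitrary elsewhere.
\item $\Omega$ is a semialgebraic domain in $\C^n$, or an analytic
polyhedron in $Z$.
\item $\Omega\subset\C^n$, and every boundary point lies on a complex
algebraic hypersurface that does not meet $\Omega$. This includes all
weakly linearly convex domains.
\end{enumerate}
Then Conjecture~\ref{conj} holds for $\Omega$. If $\Omega$ is Stein
and $Y$ is a complete real holomorphic vector field on $\Omega$, the
following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
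\item The flow of $Y$ has noncompact closure in $\Aut(\Omega)$.
\item $Y$ is the field of a nontrivial expander.
\item For every $K>0$, both $Y$ and $-Y$ are fields of nontrivial
expanders with expansion constant $K$.
\end{enumerate}
\end{theorem}

All three cases come from one local criterion. Put
$A(\Omega)=\mathcal O(\Omega)\cap C(\overline\Omega)$. We call an open
set $U\subset Z$ a \emph{peak neighborhood} if there are a bounded
function $\rho\in\PSH(\Omega)$ and a number $c$ such that
\begin{equation}\label{eq:peak}
\{\rho>c\}\ne\varnothing,\qquad \overline{\{\rho>c\}}\subset U,
\end{equation}
the closure being taken in $Z$. The manifold $Z$ is a peak
neighborhood, and so is every neighborhood of a local plurisubharmonic
peak point (Lemma~\ref{lem:peak}).

\begin{theorem}\label{thm:local}
Let $\Omega$ satisfy \textup{(H)}. Suppose that there are a peak
neighborhood $U$ and a linear subspace $\cP\subset A(\Omega)$ of
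finite or countable dimension with one of the following properties.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Every nonconstant analytic disc in $U\cap\partial_Z\Omega$ lies
in the zero set of a nonzero element of $\cP$.
\item Every point of $U\cap\partial_Z\Omega$ is a zero of an element
of $\cP$ that has no zero in $\Omega$.
\end{enumerate}
Then all the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

For a bounded domain in $\C^n$ one may take for $\cP$ the space of
all polynomials. Condition (A) then says that no boundary disc near
one peak point is Zariski dense. The hypothesis in
\cite[Theorem~1.6(i)]{G2} is the special case $U=Z$, $\cP=\{0\}$.

As in \cite{G1,G2}, expanders are produced from currents. If $\Phi_s$
is the flow of $Y$, let $\cT_{Y,K}(\Omega)$ be the cone of positive
closed real $(1,1)$-currents $T$ on $\Omega$ with
\begin{equation}\label{eq:homogeneous}
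\Phi_s^*T=e^{Ks}T\qquad(s\in\R).
\end{equation}
A \emph{backward limit map} is a locally uniform limit
$g:\Omega\to Z$ of a sequence $\Phi_{t_j}$ with $t_j\to-\infty$.

\begin{theorem}\label{thm:limit}
Let $\Omega$ satisfy \textup{(H)}, and let $Y$ be a complete real
holomorphic vector field on $\Omega$. Let $U$ be a peak neighborhood,
and let $\cP\subset A(\Omega)$ be a linear subspace of finite or
countable dimension. Suppose that for every backward limit map $g$
whose image meets $U$ there is $P\in\cP\setminus\{0\}$ with
$P\circ g\equiv0$. Then $\cT_{Y,K}(\Omega)\ne\{0\}$ for every $K>0$.
\end{theorem}

The function $P$ may depend on $g$, and there may be uncountably many
limit maps. The main new step, Lemma~\ref{lem:det}, replaces all the
functions $P$ in a finite-dimensional space by a single determinant
of translates. When the limit maps are constant, the displacement
$f\circ\Phi_\tau-f$ used in \cite[Proposition~7.1]{G2} plays this
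role; it is the $2\times2$ determinant formed from $1$ and $f$. The
theorem also recovers the existence of expanders under visibility,
since limit maps of proper flows are then constant
\cite[Lemma~6.2]{G2}.

Our last theorem needs no boundary hypothesis. It is the converse of
\cite[Theorem~1.2]{G1}, so that nothing is lost by working with
currents.

\begin{theorem}\label{thm:converse}
Let $\Omega$ be a Stein domain satisfying \textup{(H)}. For every
expander $(\omega,Y)$ with expansion constant $K$, the forms
$e^{-Ks}\Phi_s^*\omega$ converge weakly, as $s\to+\infty$, to a
current $T\in\cT_{Y,K}(\Omega)$. The expander is trivial if and only
if $T=0$. Consequently, a complete real holomorphic field $Y$ is the
field of a nontrivial expander with expansion constant $K$ if and
only if $\cT_{Y,K}(\Omega)\ne\{0\}$.
\end{theorem}

On Riemann surfaces, a correspondence between expanders and
homogeneous measures is due to Peachey--Topping \cite{PT}. For
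uniqueness of instantaneously complete flows with smooth initial
metrics in higher dimensions, see Huang--Peng \cite{HP}.

We do not prove Conjecture~\ref{conj} for arbitrary boundaries when
$n\ge3$. Theorem~\ref{thm:limit} shows what a counterexample in
$\C^n$ would have to look like. For each of its proper flows, every
neighborhood of every local plurisubharmonic peak point would meet
the image of a backward limit map, and this image would lie in the
boundary and be Zariski dense in $\C^n$.

Section~\ref{sec:prelim} collects notation and the results quoted
from \cite{G1,G2}. Section~\ref{sec:currents} contains the
determinant lemma and the proof of Theorem~\ref{thm:limit}.
Theorems~\ref{thm:local} and~\ref{thm:main} are proved in
Section~\ref{sec:geometric}, and Theorem~\ref{thm:converse} in
Section~\ref{sec:initial}.

\section{Conventions and Preliminaries}\label{sec:prelim}

We use the normalizations of \cite{G2}. For a K\"ahler form $\omega$
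and a real $(1,1)$-form $\alpha$,
\[
\tr_\omega\alpha=n\,\frac{\alpha\wedge\omega^{n-1}}{\omega^n},
\qquad \Delta_\omega=\tr_\omega\ddbar .
\]
The Riemannian Laplacian of the associated metric $\mathsf g$ is
$\Delta_{\mathsf g}=2\Delta_\omega$, and \eqref{eq:soliton} is
equivalent to $\Ric_{\mathsf g}+K\mathsf g=\Lie_Y\mathsf g$. We write
$\partial_Z\Omega=\overline\Omega\setminus\Omega$, and $H^\infty(M)$
for the bounded holomorphic functions on $M$. An analytic disc in a
set $S\subset Z$ is a holomorphic map $\D\to Z$ with image in $S$.
A flow $\Phi_t$ is \emph{proper} if
$\{t:\Phi_t(L)\cap L\ne\varnothing\}$ is bounded for every compact
set $L\subset\Omega$.

A domain in $\C^n$ is \emph{semialgebraic} if it is a finite Boolean
combination of sets $\{r_i>0\}$, where the $r_i$ are real polynomials
on $\R^{2n}$. It is \emph{weakly linearly convex} if every boundary
point lies on a complex hyperplane disjoint from it. An
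\emph{analytic polyhedron} is a connected component, relatively
compact in $W$, of a set
$\{z\in W:|Q_1(z)|<1,\ldots,|Q_m(z)|<1\}$, where $W\subset Z$ is open
and $Q_i\in\mathcal O(W)$.

\begin{proposition}[Ganguly]\label{prop:known}
Let $\Omega$ satisfy \textup{(H)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Omega$ carries an expander, then it is Stein. If it is
Stein, then it carries a complete K\"ahler--Einstein metric of
negative Einstein constant
\cite[Theorem~1.1 and Remarks~3.6(2)]{G1}.
\item The flow of the field of a nontrivial expander has noncompact
closure in $\Aut(\Omega)$ \cite[Lemma~3.1]{G1}.
\item If $\Omega$ is Stein and $\cT_{Y,K}(\Omega)\ne\{0\}$, then $Y$
is the field of a nontrivial expander with expansion constant $K$
\cite[Theorem~1.2]{G1}.
\item $\Aut(\Omega)$ is a Lie group. Every real holomorphic flow with
noncompact closure is proper, and such a flow exists whenever
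$\Aut_0(\Omega)$ is noncompact \cite[Lemmas~4.1 and~4.3]{G2}.
\end{enumerate}
\end{proposition}

The next lemma is contained in \cite[Lemmas~6.1 and~6.2]{G2}. We
include the short proof.

\begin{lemma}\label{lem:normal}
Let $\Omega$ satisfy \textup{(H)}, let $\Phi_t$ be a real holomorphic
flow on $\Omega$, and let $t_j\to-\infty$. A subsequence of
$\Phi_{t_j}$ converges locally uniformly to a holomorphic map
$g:\Omega\to Z$ with image in $\overline\Omega$. Along this
subsequence, $P\circ\Phi_{t_j}\to P\circ g$ locally uniformly for
every $P\in A(\Omega)$; in particular $P\circ g$ is holomorphic. If
the flow is proper, then $g(\Omega)\subset\partial_Z\Omega$.
\end{lemma}

\begin{proof}
Fix a Hermitian metric on $Z$. Since $F$ is an immersion and
$\overline\Omega$ is compact, $|d\Phi_t|\le C|d(F\circ\Phi_t)|$. The
maps $F\circ\Phi_t$ are uniformly bounded, so by Cauchy's estimates
the right side is locally bounded, uniformly in $t$. The
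Arzel\`a--Ascoli theorem gives $g$. The second assertion follows from
the uniform continuity of $P$ on $\overline\Omega$. If the flow is
proper, each sequence $\Phi_{t_j}(z)$ leaves every compact subset of
$\Omega$, so $g(z)\notin\Omega$.
\end{proof}

A point $p\in\partial_Z\Omega$ is a \emph{local plurisubharmonic peak
point} if there are a neighborhood $W$ of $p$ and a function
$\varrho\in\PSH(\Omega\cap W)\cap C(\overline\Omega\cap W)$ with
$\varrho(p)=0$ and $\varrho<0$ elsewhere.

\begin{lemma}\label{lem:peak}
Every neighborhood $U$ of a local plurisubharmonic peak point $p$ is
a peak neighborhood.
\end{lemma}

\begin{proof}
Choose a coordinate ball $B\Subset U\cap W$ about $p$, and $c<0$ such
that $\varrho<c$ on the compact set $\overline\Omega\cap\partial B$.
Put $\rho=\max\{\varrho,c\}$ on $\Omega\cap B$ and $\rho=c$ on
$\Omega\setminus B$. Then $\rho$ is bounded and plurisubharmonic. The
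set $\{\rho>c\}$ lies in $B$ and contains all points of $\Omega$
sufficiently close to $p$.
\end{proof}

\section{Construction of Positive Closed Currents}\label{sec:currents}

\subsection{Determinants along orbits}

The linear span of an orbit does not change under the flow. It
therefore contains all limits of that orbit. If these limits satisfy
a linear relation that the orbit does not satisfy, they span a
smaller space, and a determinant detects the drop in dimension.

\begin{lemma}\label{lem:det}
Let $\Phi_t$ be a real holomorphic flow on a connected complex
manifold $M$, and let $E\subset H^\infty(M)$ be a nonzero
finite-dimensional subspace. There is a function $h\in H^\infty(M)$,
$h\not\equiv0$, with the following property. For every real sequence
$(t_j)$ and every $P\in E\setminus\{0\}$,
\begin{equation}\label{eq:det-property}
P\circ\Phi_{t_j}\to0\ \text{ pointwise}
\quad\Longrightarrow\quad
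h\circ\Phi_{t_j}\to0\ \text{ locally uniformly}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a basis $P_1,\ldots,P_m$ of $E$, and put
$e=(P_1,\ldots,P_m):M\to\C^m$. Define
\[
W_z=\operatorname{span}_\C\{e(\Phi_s(z)):s\in\R\},\qquad
k=\max_{z\in M}\dim W_z\ge1 .
\]
Choose $z_0\in M$ and $s_1,\ldots,s_k\in\R$ such that the vectors
$e(\Phi_{s_i}(z_0))$ are linearly independent. Choose a linear map
$\pi:\C^m\to\C^k$ that is injective on their span, and set
\begin{equation}\label{eq:det}
h(z)=\det\bigl(\pi e(\Phi_{s_1}(z)),\ldots,\pi e(\Phi_{s_k}(z))\bigr).
\end{equation}
This is a bounded holomorphic function with $h(z_0)\ne0$.

Let $P$ and $(t_j)$ satisfy the left side of \eqref{eq:det-property}.
Write $P=\lambda\circ e$ with $\lambda$ a linear form on $\C^m$, and
fix $z\in M$ with $P(z)\ne0$. Since $e(z)\in W_z$ and
$\lambda(e(z))\ne0$,
\begin{equation}\label{eq:drop}
\dim(W_z\cap\ker\lambda)\le k-1 .
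\end{equation}
The vectors $\xi_{i,j}=e(\Phi_{s_i+t_j}(z))$ are bounded and belong
to $W_z$. Moreover,
\[
\lambda(\xi_{i,j})=(P\circ\Phi_{t_j})(\Phi_{s_i}(z))\longrightarrow0
\qquad(j\to\infty).
\]
Every cluster point of the $k$-tuples $(\xi_{1,j},\ldots,\xi_{k,j})$
thus consists of $k$ vectors in $W_z\cap\ker\lambda$. By
\eqref{eq:drop} these vectors are linearly dependent. Hence
\[
h(\Phi_{t_j}(z))=\det(\pi\xi_{1,j},\ldots,\pi\xi_{k,j})
\longrightarrow0 .
\]
The uniformly bounded holomorphic functions $h\circ\Phi_{t_j}$
therefore tend to zero on the dense open set $\{P\ne0\}$. By Montel's
theorem they tend to zero locally uniformly on $M$.
\end{proof}

\subsection{Plurisubharmonic functions vanishing in backward time}

The following is \cite[Lemma~3.4]{G2}. The proof below is a variant
of the Laplace transform argument given there.

\begin{lemma}\label{lem:laplace}
Let $Y$ be a complete real holomorphic field on a connected complex
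manifold $M$, with flow $\Phi_s$. Let $b\in\PSH(M)$ be bounded,
nonnegative and not identically zero. Suppose that for every compact
set $L\subset M$,
\begin{equation}\label{eq:backward}
b\circ\Phi_s=0\ \text{ on }L\qquad\text{for all sufficiently
negative }s .
\end{equation}
Then $\cT_{Y,K}(M)\ne\{0\}$ for every $K>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:backward} and the boundedness of $b$, the function
\[
u=\int_\R e^{-Ks}\,b\circ\Phi_s\,ds
\]
is locally bounded. It satisfies $u\circ\Phi_t=e^{Kt}u$, so the
closed real current $T=\ddbar u$ satisfies \eqref{eq:homogeneous}.
For a test form $\beta$, Fubini's theorem gives
\[
T(\beta)=\int_\R e^{-Ks}\,(\ddbar b)(\Phi_{-s}^*\beta)\,ds .
\]
The integrand is continuous in $s$, and it is nonnegative when
$\beta$ is strongly positive. Thus $T$ is positive. By
\eqref{eq:backward}, $b$ vanishes on a nonempty open set. Since
$b\not\equiv0$, it is not pluriharmonic. Hence
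$(\ddbar b)(\beta)>0$ for some strongly positive $\beta$, and then
$T(\beta)>0$.
\end{proof}

We now combine countably many determinants by the series that is
customary for countable unions of pluripolar sets. Adding the peak
function confines the problem to $U$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We may enlarge $\cP$ so that it contains the constants. Write $\cP$
as a union of nonzero finite-dimensional subspaces $E_m$, $m\ge1$.
Let $h_m$ be the function given by Lemma~\ref{lem:det} for $E_m$,
scaled so that $|h_m|\le1$.

Take $\rho$ and $c$ as in \eqref{eq:peak}. By the mean-value
inequality, the nonempty set $\{\rho>c\}$ has positive measure. The
zero set of each $h_m$ has measure zero. Hence there is $a\in\Omega$
with $\rho(a)>c$ and $h_m(a)\ne0$ for all $m$. Choose $\epsilon_m>0$
such that
\[
\sum_{m\ge1}\epsilon_m\log|h_m(a)|>c-\rho(a),
\]
and define
\[
w=\rho+\sum_{m\ge1}\epsilon_m\log|h_m|,\qquad b=\max\{w-c,0\}.
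\]
The function $w$ is a decreasing limit of plurisubharmonic functions,
$w\le\rho$, and $w(a)>c$. So $b$ is bounded, nonnegative and
plurisubharmonic, and $b(a)>0$.

Suppose that \eqref{eq:backward} fails for a compact set $L$. Then
there are $t_j\to-\infty$ and $z_j\in L$ with
\begin{equation}\label{eq:contradiction}
w(\Phi_{t_j}(z_j))>c .
\end{equation}
By Lemma~\ref{lem:normal} we may assume that $z_j\to z\in L$ and that
$\Phi_{t_j}$ converges to a backward limit map $g$. The points
$\Phi_{t_j}(z_j)$ lie in $\{\rho>c\}$ and tend to $g(z)$, so
$g(z)\in U$. By hypothesis there are $m\ge1$ and
$P\in E_m\setminus\{0\}$ with $P\circ g\equiv0$. Then
$P\circ\Phi_{t_j}\to0$, and Lemma~\ref{lem:det} gives
$h_m\circ\Phi_{t_j}\to0$ uniformly on $L$. Therefore
\[
w(\Phi_{t_j}(z_j))\le\sup_\Omega\rho
+\epsilon_m\log|h_m(\Phi_{t_j}(z_j))|\longrightarrow-\infty,
\]
which contradicts \eqref{eq:contradiction}. Thus \eqref{eq:backward}
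holds, and Lemma~\ref{lem:laplace} completes the proof.
\end{proof}

\section{Geometric Criteria for Nontrivial Expanders}
\label{sec:geometric}

\subsection{Boundary discs and supporting hypersurfaces}

To pass from discs to limit maps, we use one disc that is a set of
uniqueness.

\begin{lemma}\label{lem:uniqueness-disc}
There is a holomorphic map $\kappa:\D\to\D^n$ such that every
$f\in\mathcal O(\D^n)$ with $f\circ\kappa\equiv0$ vanishes
identically.
\end{lemma}

\begin{proof}
Identify $\D$ with the half-plane $\{\Re\zeta<0\}$. Choose positive
numbers $\alpha_1,\ldots,\alpha_n$ that are linearly independent over
$\Q$, and put
$\kappa(\zeta)=(e^{\alpha_1\zeta},\ldots,e^{\alpha_n\zeta})$. By
Kronecker's theorem, the image of the line $\{\Re\zeta=-1\}$ is dense
in the torus $\{|z_i|=e^{-\alpha_i},\ 1\le i\le n\}$. If
$f\circ\kappa\equiv0$, then $f$ vanishes on this torus, and by
Cauchy's formula all its Taylor coefficients vanish.
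\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Enlarge $\cP$ so that it contains $1,f_1,\ldots,f_N$. Some $f_i$ is
nonconstant on $\Omega$, and $f_i-f_i(\xi)$ vanishes at any given
$\xi\in\partial_Z\Omega$. Hence, if (A) holds, it now holds for
constant discs too.

Let $Y$ be a complete real holomorphic field whose flow has
noncompact closure. By Proposition~\ref{prop:known}(iv) the flow is
proper. Let $g=\lim\Phi_{t_j}$ be a backward limit map with
$g(z)\in U$ for some $z\in\Omega$. By Lemma~\ref{lem:normal},
$g(\Omega)\subset\partial_Z\Omega$. We show that $P\circ g\equiv0$
for some $P\in\cP\setminus\{0\}$.

Assume (A). Identify a neighborhood of $z$ with $\D^n$, taking it so
small that $g(\D^n)\subset U$. With $\kappa$ as in
Lemma~\ref{lem:uniqueness-disc}, the map $g\circ\kappa$ is an
analytic disc in $U\cap\partial_Z\Omega$. So
$P\circ g\circ\kappa\equiv0$ for some nonzero $P\in\cP$. The function
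$P\circ g$ is holomorphic by Lemma~\ref{lem:normal}. It therefore
vanishes on $\D^n$, and hence on $\Omega$.

Assume (B). Choose $P\in\cP$ with $P(g(z))=0$ and with no zero in
$\Omega$. The zero-free holomorphic functions $P\circ\Phi_{t_j}$
converge locally uniformly to $P\circ g$, which vanishes at $z$. By
Hurwitz's theorem, $P\circ g\equiv0$.

In both cases Theorem~\ref{thm:limit} applies to $Y$. It also applies
to $-Y$, whose flow has the same closure. If $\Omega$ is Stein,
Proposition~\ref{prop:known}(iii) now shows that (a) implies (c).
Clearly (c) implies (b), and (b) implies (a) by
Proposition~\ref{prop:known}(ii).

If $\Omega$ is Stein and $\Aut_0(\Omega)$ is noncompact,
Proposition~\ref{prop:known}(iv) provides a field satisfying (a), and
so a nontrivial expander. Conversely, if $\Omega$ carries a
nontrivial expander, then it is Stein by
Proposition~\ref{prop:known}(i). The closed subgroup $\Aut_0(\Omega)$
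contains a flow with noncompact closure by
Proposition~\ref{prop:known}(ii), so it is noncompact. This is
Conjecture~\ref{conj} for $\Omega$.
\end{proof}

\subsection{Smooth and algebraic boundaries}

The next lemma is the polarization argument that underlies the use of
Segre varieties; compare \cite{Webster,DF}.

\begin{lemma}\label{lem:segre}
Let $P_1,\ldots,P_m$ be holomorphic near $\overline\Omega$, and let
$r=\sum_{i,j}a_{ij}P_i\overline{P_j}$ with $a_{ij}\in\C$. Suppose
that $r\not\equiv0$ on $\Omega$. Then every analytic disc $\delta$ in
$\overline\Omega\cap\{r=0\}$ lies in the zero set of a linear
combination of the $P_i$ that is not identically zero on $\Omega$.
\end{lemma}

\begin{proof}
A linear relation among the $P_i$ on $\Omega$ also holds on
$\overline\Omega$. We may therefore assume that the $P_i$ are
linearly independent on $\Omega$. The matrix $(a_{ij})$ is nonzero.
The function
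\[
\sum_{i,j}a_{ij}P_i(\delta(\zeta))\overline{P_j(\delta(\zeta'))}
\]
is holomorphic in $\zeta$, antiholomorphic in $\zeta'$, and zero for
$\zeta=\zeta'$. Hence it vanishes on $\D\times\D$. If the functions
$P_i\circ\delta$ were linearly independent, the vectors
$(P_1(\delta(\zeta)),\ldots,P_m(\delta(\zeta)))$ would span $\C^m$,
and $(a_{ij})$ would be zero. So these functions satisfy a nontrivial
linear relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypothesis of Theorem~\ref{thm:local} in each case.

(i) We first recall why a $C^2$ boundary has a strongly pseudoconvex
point. The function $\sigma=|F|^2$ is strictly plurisubharmonic, so
its maximum on $\overline\Omega$ is attained at a point
$p\in\partial_Z\Omega$. Let $r$ be a $C^2$ defining function near
$p$. Then $d\sigma(p)=\mu\,dr(p)$ with $\mu\ge0$. The function
$\sigma-\mu r$ has a critical point at $p$, and its restriction to
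the boundary has a maximum there. Its Hessian is thus nonpositive on
$T_p\partial_Z\Omega$. Adding its values on $X$ and $JX$, for a
complex tangent vector $X\ne0$, shows that the Levi form of $\mu r$
at $X$ is at least that of $\sigma$, which is positive. Hence $\mu>0$
and $p$ is strongly pseudoconvex.

Now let the boundary be $C^2$ and strongly pseudoconvex near a point
$p$. Choose a coordinate neighborhood $U$ centered at $p$, a $C^2$
defining function $r$ on $U$, and $\epsilon>0$ such that
$\varrho=r-\epsilon|z|^2$ is plurisubharmonic on $U$. Then $\varrho$
is a local peak function at $p$, and $U$ is a peak neighborhood by
Lemma~\ref{lem:peak}. Since $r$ is strictly plurisubharmonic, every
analytic disc in $U\cap\{r=0\}$ is constant. So (A) holds with
$\cP=\{0\}$.

(ii) Take $U=Z$. If $\Omega$ is a Boolean combination of sets
$\{r_i>0\}$ with nonzero real polynomials $r_i$, its boundary lies in
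the zero set of the nonzero polynomial $r=\prod r_i$. This function
has the form required in Lemma~\ref{lem:segre}, the $P_i$ being
holomorphic monomials. For an analytic polyhedron, take
$r=\prod_i(1-|Q_i|^2)$. It is positive on $\Omega$, vanishes on the
boundary, and has the required form, the $P_i$ being products of the
$Q_i$. In both cases Lemma~\ref{lem:segre} gives (A), with $\cP$ the
span of the $P_i$.

(iii) Condition (B) holds with $U=\C^n$ and $\cP$ the space of
polynomials.
\end{proof}

\begin{remark}
The proofs of (ii) and (iii) are local in the same way as the proof
of (i). For a bounded domain in $\C^n$ it is enough that, near one
local plurisubharmonic peak point, the boundary lie in a real
algebraic hypersurface, or that the boundary points near it lie on
complex algebraic hypersurfaces missing $\Omega$. Such peak points
always exist: any point of $\overline\Omega$ farthest from a given
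point is one.
\end{remark}

\section{The Initial Current of an Expander}\label{sec:initial}

No curvature bound is assumed for an expander, so we use maximum
principles with barriers that blow up. The technique is standard. It
combines the second variation estimate of Perelman
\cite[Lemma~8.3]{Perelman} with a localization of the kind used by
Chen \cite{Chen}.

\begin{lemma}\label{lem:barrier}
Let $(\omega,Y)$ be an expander on $\Omega$ with expansion constant
$K$, and put $\cD=\Delta_\omega+Y$. Given $x_0\in\Omega$ and
$\epsilon>0$, there are an open set $D\Subset\Omega$ containing $x_0$
and a continuous function $\psi:D\to[\epsilon,\infty)$ such that
$\psi(x_0)=\epsilon$, $\psi\to+\infty$ at $\partial D$, and the
following holds. If $w$ is smooth and $w-\psi$ has a local maximum at
$x\in D$, then
\begin{equation}\label{eq:barrier}
\cD w(x)<nK\bigl(e^{\psi(x)/n}-1\bigr).
\end{equation}
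\end{lemma}

\begin{proof}
Let $\mathsf g$ be the Riemannian metric of $\omega$, and let $r$ be
the distance from $x_0$. The constants $C_i$ below do not depend on
$x$ or $R$. Fix $x$ with $r(x)\ge2$ and a minimizing unit-speed
geodesic $\gamma$ from $x_0$ to $x$. The function
$\tilde r=\tfrac12+\operatorname{dist}(\gamma(\tfrac12),\cdot)$ is
smooth near $x$ and satisfies $\tilde r\ge r$, with equality at $x$.
Apply the second variation formula on $[\tfrac12,r(x)]$ to parallel
orthonormal normal fields multiplied by $\min\{t-\tfrac12,1\}$. This
gives
\[
\Delta_{\mathsf g}\tilde r(x)\le C_1
-\int_{1/2}^{r(x)}\Ric_{\mathsf g}(\dot\gamma,\dot\gamma)\,dt,
\]
where $C_1$ depends only on $n$ and on the Ricci curvature in the
ball of radius $2$ about $x_0$. By the soliton equation,
\[
\Ric_{\mathsf g}(\dot\gamma,\dot\gamma)
=-K+2\frac{d}{dt}\,\mathsf g(Y,\dot\gamma).
\]
Hence $2\cD\tilde r(x)\le C_2+Kr(x)$. For $\ell=\log\tilde r$ we
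obtain, at $x$,
\begin{equation}\label{eq:log-distance}
\cD\ell\le C_3,\qquad |\nabla\ell|\le1 .
\end{equation}

Fix a smooth nonincreasing function $\eta$ that equals $1$ on
$(-\infty,1]$, is positive on $(-\infty,2)$, and vanishes on
$[2,\infty)$. For $R\ge1$ put
\[
D=\{r<e^{2R}\},\qquad
\psi=\epsilon-2n\log\eta(R^{-1}\log r),
\]
with $\psi(x_0)=\epsilon$. By completeness, $D\Subset\Omega$. Let
$w-\psi$ have a local maximum at $x$. If $r(x)<2$, then $\psi$ is
constant near $x$, so $\cD w(x)\le0$ and \eqref{eq:barrier} holds.
Otherwise let $\tilde\psi$ be defined like $\psi$, with $\tilde r$ in
place of $r$. Near $x$ we have $\tilde\psi\ge\psi$, with equality at
$x$, so $w-\tilde\psi$ also has a local maximum at $x$. Write
$\eta_x=\eta(R^{-1}\log r(x))$. By \eqref{eq:log-distance} and
$\eta'\le0$,
\[
\cD w(x)\le\cD\tilde\psi(x)\le\frac{C_4}{R\,\eta_x^{2}} .
\]
On the other hand,
$e^{\psi(x)/n}-1\ge(e^{\epsilon/n}-1)\eta_x^{-2}$. Thus
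\eqref{eq:barrier} holds once $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Proposition~\ref{prop:known}(i), there is a complete K\"ahler
metric $\omega_E$ with $\Ric_{\omega_E}=-K\omega_E$. It is unique
\cite{CY}, and hence invariant under $\Phi_s$. Write $\Delta_E$ and
$\tr_E$ for its Laplacian and trace, and put
$v=\log(\omega^n/\omega_E^n)$. Since
$\Ric_\omega=-K\omega_E-\ddbar v$, equation \eqref{eq:soliton}
becomes
\begin{equation}\label{eq:v}
\Lie_Y\omega=K(\omega-\omega_E)-\ddbar v .
\end{equation}

\emph{Step 1: $v\ge0$.} Invariance of $\omega_E$ gives
$\tr_\omega\Lie_Y\omega=Yv$. Taking the trace of \eqref{eq:v} and
using the arithmetic--geometric mean inequality, we get
\[
\cD(-v)=K(\tr_\omega\omega_E-n)\ge nK(e^{-v/n}-1).
\]
Let $D$ and $\psi$ be as in Lemma~\ref{lem:barrier}. The function
$-v-\psi$ attains its maximum in $D$, and by \eqref{eq:barrier} this
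maximum is negative. Hence $-v(x_0)<\epsilon$. As $x_0$ and
$\epsilon$ are arbitrary, $v\ge0$.

\emph{Step 2: existence of $T$.} For $s\ge0$ put
\[
\omega_s=e^{-Ks}\Phi_s^*\omega,\qquad
\varphi_s=\int_0^se^{-Kt}\,v\circ\Phi_t\,dt .
\]
By Step 1, $\varphi_s$ is nonnegative and nondecreasing in $s$.
Integrating \eqref{eq:v} along the flow gives
\begin{equation}\label{eq:omega-s}
\omega_s=\omega-(1-e^{-Ks})\omega_E-\ddbar\varphi_s .
\end{equation}
In a coordinate chart containing the closed unit ball, let $\chi$ be
the $C^2$ function $\max\{1-|z|^2,0\}^4$, extended by zero. We have
$\Delta_E\chi\ge0$ near the unit sphere, and so
$\Delta_E\chi\ge-C\chi$ on $\Omega$ for some constant $C$. Put
$m(s)=\int\chi\varphi_s\,\omega_E^n$. From \eqref{eq:omega-s} and
$\varphi_s\ge0$,
\[
\int\chi\,(\tr_E\omega_s)\,\omega_E^n
\le\int\chi\,(\tr_E\omega)\,\omega_E^n
-\int\varphi_s\,(\Delta_E\chi)\,\omega_E^n\le C'(1+m(s)).
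\]
Also
\[
v\circ\Phi_s=nKs+\log\frac{\omega_s^n}{\omega_E^n}
\le nKs+\tr_E\omega_s .
\]
Together these give $m'(s)\le C''e^{-Ks}(1+s+m(s))$. By Gronwall's
inequality, $m$ is bounded.

By \eqref{eq:omega-s}, the functions $-\varphi_s$ are
$\omega$-plurisubharmonic. They decrease to a function $-\varphi$,
which is not identically $-\infty$ because $m$ is bounded. Since
$\Omega$ is connected, $-\varphi$ is $\omega$-plurisubharmonic and
$\varphi_s\to\varphi$ in $L^1_{\mathrm{loc}}$. Therefore $\omega_s$
converges weakly to the positive closed current
\[
T=\omega-\omega_E-\ddbar\varphi .
\]
Letting $s\to\infty$ in $\Phi_t^*\omega_s=e^{Kt}\omega_{s+t}$ shows
that $T\in\cT_{Y,K}(\Omega)$.

\emph{Step 3: triviality.} If the expander is trivial, then
$\omega_s=e^{-Ks}\omega$ and $T=0$. Conversely, suppose that $T=0$,
that is,
\begin{equation}\label{eq:potential}
\ddbar\varphi=\omega-\omega_E .
\end{equation}
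Then $\varphi$ agrees almost everywhere with a smooth function. It
does so everywhere, because $-\varphi$ is
$\omega$-plurisubharmonic. By Dini's theorem,
\[
e^{-Ks}\varphi\circ\Phi_s=\varphi-\varphi_s\longrightarrow0
\qquad(s\to\infty)
\]
locally uniformly. Apply Lemma~\ref{lem:barrier} to the expander
$(\omega_E,0)$, and define on $D\times[0,\infty)$
\[
\Theta(\cdot,s)=e^{-Ks}(K\varphi\circ\Phi_s-\psi)
=K(\varphi-\varphi_s)-e^{-Ks}\psi .
\]
Suppose that $\sup\Theta>0$. We have $\Theta\le K(\varphi-\varphi_s)$,
which tends to zero uniformly on $\overline D$. Also
$\Theta\to-\infty$ at $\partial D$, uniformly for bounded $s$. So the
supremum is attained at a point $(x,s)\in D\times[0,\infty)$. There
\[
0\ge\partial_s\Theta=Ke^{-Ks}\bigl(\psi(x)-v(\Phi_s(x))\bigr).
\]
For $w=K\varphi\circ\Phi_s$, equation \eqref{eq:potential} and the
arithmetic--geometric mean inequality now give, at $x$,
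\[
\Delta_Ew=K(\tr_E\Phi_s^*\omega-n)
\ge nK\bigl(e^{(v\circ\Phi_s)/n}-1\bigr)\ge nK(e^{\psi/n}-1).
\]
Since $w-\psi$ has a maximum at $x$, this contradicts
\eqref{eq:barrier}. Hence $\Theta\le0$, and evaluation at $(x_0,0)$
gives $K\varphi(x_0)\le\epsilon$. As $\varphi\ge0$ and $x_0$ and
$\epsilon$ are arbitrary, $\varphi\equiv0$. By \eqref{eq:potential},
$\omega=\omega_E$, and the expander is trivial.

A nontrivial expander with field $Y$ and expansion constant $K$ thus
yields a nonzero element of $\cT_{Y,K}(\Omega)$. The opposite
implication is Proposition~\ref{prop:known}(iii).
\end{proof}

\end{document}
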